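\documentclass[11pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Restriction for the paraboloid in even dimensions]{A short proof of the finite field restriction estimate for the paraboloid in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the extension operator for the paraboloid over a finite field of odd order maps $L^2$ to $L^r$, with norm at most $3$, for all even $d\ge4$ and all $r\ge\frac{2d+4}{d}$. This range is optimal. The result contains the theorem of Iosevich, Koh and Lewko, and for $d=4$ it lowers their exponent from $28/9$ to $3$. The proof applies one bilinear estimate to the Lagrange equation of a maximizer, and is the same in every dimension.
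\end{abstract}

\maketitle

\section{Introduction}

Fourier restriction theory asks how integrable a function must be when its frequencies lie on a curved surface. Mockenhaupt and Tao \cite{MT04} carried this question from Euclidean space to finite fields, with the paraboloid as their main example.

Let $F$ be a finite field of odd order $q$, and let $e(\cdot)$ be a nontrivial additive character of $F$. The paraboloid $P=\{(\xi,\xi\cdot\xi):\xi\in F^{d-1}\}$ carries the normalized counting measure $d\sigma$, and the extension of $f:P\to\mathbb C$ is
$$(fd\sigma)^\vee(z)=\frac1{|P|}\sum_{\zeta\in P}f(\zeta)e(z\cdot\zeta),\qquad z\in F^d.$$
With counting measure on $F^d$, let $R^*(2\to r)$ be the least constant for which
$$\|(fd\sigma)^\vee\|_{L^r(F^d)}\le R^*(2\to r)\,\|f\|_{L^2(P,d\sigma)}$$
for all $f$. The problem is to decide when $R^*(2\to r)$ is bounded independently of $F$. For even $d$ the paraboloid contains a subspace of dimension $\frac{d-2}2$, and testing on its indicator function shows that $r\ge\frac{2d+4}d$ is necessary. The customary assumption that $q$ is odd is also necessary: in characteristic two $P$ is a subgroup of index $q$, so $\|(d\sigma)^\vee\|_{L^r(F^d)}=q^{1/r}$.

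The Stein--Tomas argument of \cite{MT04} gives the range $r\ge\frac{2d+2}{d-1}$. After improvements in even dimensions in \cite{IK10,LL12,Ko16}, Iosevich, Koh and Lewko \cite{IKL} proved a uniform bound for
\begin{equation}\label{eq:IKL}
r\ge\tfrac{28}9\quad(d=4),\qquad r>\tfrac83\quad(d=6),\qquad r\ge\tfrac{2d+4}d\quad(d\ge8\text{ even}).
\end{equation}
Rudnev and Shkredov \cite{RS18} then reached $r=3$ for $d=4$ over prime fields, using incidence geometry in positive characteristic. Lewko \cite{Le26} recently obtained the endpoint $r=8/3$ for $d=6$. For spheres of nonzero radius, Pham and Xue \cite{PX26} proved the corresponding sharp estimate in all even dimensions, using bounds for Hecke operators.

We prove the following statement, which includes all three cases of \eqref{eq:IKL}.

\begin{theorem}\label{thm:main}
Let $F$ be a finite field of odd order and let $d\ge4$ be even. Then
$$R^*(2\to r)\le3\qquad\text{for all } r\ge\frac{2d+4}{d}.$$
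\end{theorem}

For $d=4$ and fields of non-prime order, we have not found this range in the literature. Our main purpose, however, is a simpler proof. The argument of \cite{IKL} splits a function into dyadic level sets, uses three different estimates according to their size, treats $d=4$ separately, and applies an $\varepsilon$-removal lemma when $d=6$. None of these steps is needed here. We bound the product of two extensions, assuming only that \emph{one} of them has small support on a horizontal slice (Lemma \ref{lem:bil}). The other can then be taken to be a maximizer. Its $L^4$ norm appears on both sides of the resulting inequality and cancels.

Several ingredients come from earlier work. The passage from horizontal slices to additive energy is due to Mockenhaupt and Tao \cite{MT04}; see also \cite[Lemma 2.1]{IKL}. Lemma \ref{lem:energy} is a weighted, asymmetric version of the energy bound in \cite[Section 4]{IKL}. We keep that paper's division into isotropic and non-isotropic differences, its use of the Fourier decay of the cone, and its reduction to distinct hyperplanes. Bilinear estimates were used to remove logarithms in \cite{LL12} and to handle pairs of slices in \cite{Le24,Le26}. Inequality \eqref{eq:cone} has the same form as the centered sphere--cone estimate of \cite{PX26}. Finally, the Lagrange equation of a maximizer is a standard tool in the study of sharp constants; see \cite{FO17}. What we add is the asymmetric estimate and its use in the variational argument of Section \ref{sec:proof}. No result from these papers is assumed.

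\subsection{Discrete Fourier analysis}
From now on $n=d-1$, so $n$ is odd. All norms $\|\cdot\|_p$ and inner products are taken with counting measure. For $\phi:F^n\to\mathbb C$ we put $\widehat\phi(\xi)=\sum_x\phi(x)e(-x\cdot\xi)$, so that Plancherel's identity reads $\|\widehat\phi\|_2^2=q^n\|\phi\|_2^2$. For $t\in F$ define
$$U_t\phi(x)=q^{-n}\sum_{\xi\in F^n}\widehat\phi(\xi)\,e(x\cdot\xi+t\,\xi\cdot\xi).$$
The operators $U_t$ are unitary, $U_0$ is the identity, and $U_sU_t=U_{s+t}$. Given $f:P\to\mathbb C$, define $\phi$ by $\widehat\phi(\xi)=f(\xi,\xi\cdot\xi)$. Then
\begin{equation}\label{eq:dict}
(fd\sigma)^\vee(x,t)=U_t\phi(x)\qquad\text{and}\qquad\|f\|_{L^2(P,d\sigma)}=\|\phi\|_2.
\end{equation}
For a function $u$ on $F^d=F^n\times F$, we write $u_t$ for the slice $u(\cdot,t)$.

Let $\eta$ be the quadratic character of $F$ and let $\gamma=\sum_{s\in F}e(s^2)$. We use the classical facts \cite[Chapter 5]{LN97} that $|\gamma|=q^{1/2}$ and
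\begin{equation}\label{eq:gauss1}
\sum_{s\in F}e(ts^2)=\sum_{s\ne0}\eta(s)e(ts)=\eta(t)\gamma\qquad(t\ne0).
\end{equation}
Since $n$ is odd we have $\eta^n=\eta$, so completing the square in each coordinate gives
\begin{equation}\label{eq:gauss}
\sum_{\xi\in F^n}e(x\cdot\xi+t\,\xi\cdot\xi)=\eta(t)\gamma^n\,e\Big(-\frac{x\cdot x}{4t}\Big)\qquad(t\ne0).
\end{equation}

\section{A bilinear estimate from an additive energy estimate}

For $\phi,\psi:F^n\to[0,\infty)$, define the mixed energy
$$\Lambda(\phi,\psi)=\sum_{k\in F^n}\sum_{c\in F}\Big(\sum_{a:\,a\cdot k=c}\phi(a)\psi(a+k)\Big)^2.$$
When $\phi=\psi=1_E$, this is the additive energy of the lift of $E$ to $P$. The following bound is proved in Section \ref{sec:energy}. Its important feature is that $\psi$ enters only through its $L^2$ norm.

\begin{lemma}\label{lem:energy}
For all $\phi,\psi:F^n\to[0,\infty)$,
$$\Lambda(\phi,\psi)\le2\Big(q^{-1}\|\phi\|_1^2+q^{\frac{n-1}2}\|\phi\|_2^2\Big)\|\psi\|_2^2.$$
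\end{lemma}

We use it in the following form.

\begin{lemma}\label{lem:bil}
Let $\phi,\psi:F^n\to\mathbb C$, and suppose that $\phi$ is supported on at most $q^{d/2}$ points. Then
$$\Big(\sum_{t\ne0}\|(U_t\phi)(U_t\psi)\|_2^2\Big)^{1/2}\le2q^{\frac12-\frac d4}\|\phi\|_2\|\psi\|_2.$$
\end{lemma}

\begin{proof}
For $t\ne0$ put $y=x/(2t)$ and $s=-1/(4t)$. By \eqref{eq:gauss},
$$|U_t\phi(x)|=q^{-\frac n2}\Big|\sum_a\phi(a)\,e\Big(-\frac{(x-a)\cdot(x-a)}{4t}\Big)\Big|=q^{-\frac n2}\Big|\sum_a\phi(a)\,e(y\cdot a+s\,a\cdot a)\Big|.$$
Conjugating the last sum and multiplying by the corresponding sum for $\psi$ gives
$$|U_t\phi(x)\,U_t\psi(x)|=q^{-n}\Big|\sum_{k,c}e\big(y\cdot k+s(2c+k\cdot k)\big)\sum_{a:\,a\cdot k=c}\overline{\phi(a)}\psi(a+k)\Big|.$$
The maps $(x,t)\mapsto(y,s)$ and $(k,c)\mapsto(k,2c+k\cdot k)$ are injective. We may therefore square, sum over all $(y,s)\in F^{n+1}$, and use Plancherel's identity to get
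$$\sum_{t\ne0}\|(U_t\phi)(U_t\psi)\|_2^2\le q^{1-n}\Lambda(|\phi|,|\psi|).$$
By Cauchy--Schwarz and the support hypothesis, $q^{-1}\|\phi\|_1^2\le q^{\frac{n-1}2}\|\phi\|_2^2$. Lemma \ref{lem:energy} thus bounds the right side by $4q^{\frac{1-n}2}\|\phi\|_2^2\|\psi\|_2^2$. Since $\frac{1-n}2=1-\frac d2$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The norms $\|\cdot\|_r$ decrease with $r$, so we may take $r=2+\frac4d$. Then $2<r\le3$. Put $\lambda=q^{-d/4}$, so that $\lambda^{r-2}=q^{-1}$, and define
$$J(\phi)=\sum_{x,t}\big(|U_t\phi(x)|-\lambda\big)_+^r,$$
where $\rho_+=\max(\rho,0)$. If $\|\phi\|_2=1$ and $u(x,t)=U_t\phi(x)$, then
$$\sum_{x,t}\min(|u|,\lambda)^r\le\lambda^{r-2}\sum_t\|u_t\|_2^2=1.$$
As $|u|=\min(|u|,\lambda)+(|u|-\lambda)_+$, it follows that $\|u\|_r\le1+J(\phi)^{1/r}$. By \eqref{eq:dict}, and since $1+3^{1/r}<3$, it suffices to prove that $J\le3$ on the unit sphere.

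The sphere is compact, so we may choose a unit vector $\phi$ that maximizes $J$ on it. Let $u(x,t)=U_t\phi(x)$ and
$$g=(|u|-\lambda)_+^{r-1}\frac{u}{|u|},$$
with $g=0$ where $u=0$. The function $J$ is continuously differentiable over $\mathbb R$, and its derivative at $\phi$ in the direction $\psi$ is
$$r\operatorname{Re}\sum_s\langle U_s\psi,g_s\rangle=r\operatorname{Re}\Big\langle\psi,\sum_sU_{-s}g_s\Big\rangle.$$
By the Lagrange multiplier rule there is a real number $A$ with
\begin{equation}\label{eq:EL}
\sum_sU_{-s}g_s=A\phi.
\end{equation}
Pairing with $\phi$ gives $A=\sum_{x,t}|g||u|\ge J(\phi)$. It remains to show that $A\le3$, and we may assume that $A>1$.

Since $\|u_s\|_2=1$ for every $s$, each slice $g_s$ is supported on at most $\lambda^{-2}=q^{d/2}$ points. On the support of $g$ we have $\lambda<|u|\le1$ and $|g|\le|u|^{r-1}$. Because $2<r\le3$, this gives
\begin{equation}\label{eq:g}
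|g|\le|u|\qquad\text{and}\qquad|g|\le\lambda^{r-3}|u|^2=q^{\frac d4-1}|u|^2.
\end{equation}

Applying $U_t$ to \eqref{eq:EL}, we get $Au_t-g_t=\sum_{s\ne t}U_{t-s}g_s$. Multiply by $u_t=U_{t-s}u_s$ and use $|g|\le|u|$ to obtain the pointwise bound
$$(A-1)|u_t|^2\le\sum_{s:\,s\ne t}|U_{t-s}g_s|\,|U_{t-s}u_s|.$$
Now take the $L^2$ norm in $(x,t)$. We use the triangle inequality and Lemma \ref{lem:bil} for each pair $(g_s,u_s)$, then Cauchy--Schwarz in $s$, and then the second bound in \eqref{eq:g}:
$$(A-1)\|u\|_4^2\le2q^{\frac12-\frac d4}\sum_s\|g_s\|_2\le2q^{1-\frac d4}\|g\|_2\le2\|u\|_4^2.$$
Since $u\neq0$, we conclude that $A\le3$. \qed

\section{The additive energy estimate}\label{sec:energy}

It remains to prove Lemma \ref{lem:energy}. Write $\Lambda(\phi,\psi)=M_1+M_2$, where $M_1$ collects the terms with $k\cdot k=0$ (including $k=0$) and $M_2$ those with $k\cdot k\ne0$. We show that each is at most $B\|\psi\|_2^2$, where
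$$B=q^{-1}\|\phi\|_1^2+q^{\frac{n-1}2}\|\phi\|_2^2.$$

\subsection{Bounding $M_1$}
Let $w(k)=\sum_a\phi(a)\psi(a+k)$. All terms are nonnegative, so $M_1\le\sum_{k\cdot k=0}w(k)^2$. The indicator function of $\{k:k\cdot k=0\}$ equals $q^{-1}+\nu$, where $\nu(k)=q^{-1}\sum_{t\ne0}e(t\,k\cdot k)$. By \eqref{eq:gauss}, for every $\xi$,
$$|\widehat\nu(\xi)|=q^{\frac n2-1}\Big|\sum_{t\ne0}\eta(t)\,e\Big(-\frac{\xi\cdot\xi}{4t}\Big)\Big|\le q^{\frac{n-1}2}.$$
Indeed, the sum over $t$ vanishes if $\xi\cdot\xi=0$, and otherwise the substitution $s=1/t$ turns it into a Gauss sum \eqref{eq:gauss1}. Also $|\widehat w|=|\widehat\phi||\widehat\psi|$, so $\|\widehat w\|_1\le q^n\|\phi\|_2\|\psi\|_2$ by Cauchy--Schwarz and Plancherel. Fourier inversion now gives
\begin{equation}\label{eq:cone}
\begin{aligned}
\sum_{k\cdot k=0}w(k)^2&=q^{-1}\|w\|_2^2+q^{-2n}\sum_{\xi,\xi'}\widehat w(\xi)\,\widehat w(\xi')\,\widehat\nu(-\xi-\xi')\\
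&\le q^{-1}\|w\|_2^2+q^{\frac{n-1}2}\|\phi\|_2^2\|\psi\|_2^2.
\end{aligned}
\end{equation}
By the triangle inequality $\|w\|_2\le\|\phi\|_1\|\psi\|_2$. Hence $M_1\le B\|\psi\|_2^2$.

\subsection{Bounding $M_2$}
For an affine hyperplane $H\subset F^n$ write $\phi(H)=\sum_{a\in H}\phi(a)$, and put $m=q^{-1}\|\phi\|_1$. We need the standard variance bound for hyperplanes (compare \cite{Vi11}):
\begin{equation}\label{eq:var}
\sum_H\big(\phi(H)-m\big)^2=q^{-1}\sum_{\xi\ne0}|\widehat\phi(\xi)|^2\le q^{n-1}\|\phi\|_2^2.
\end{equation}
To see the equality, fix $k\ne0$. The function $c\mapsto\phi(\{a:a\cdot k=c\})$ on $F$ has mean $m$ and Fourier transform $\tau\mapsto\widehat\phi(\tau k)$. Apply Plancherel's identity on $F$, and sum over one $k$ from each line through the origin.

For $H=\{a:a\cdot k=c\}$, Cauchy--Schwarz gives
$$\Big(\sum_{a\in H}\phi(a)\psi(a+k)\Big)^2\le\phi(H)\sum_{a\in H}\phi(a)\psi(a+k)^2.$$
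Sum over all $c$ and all $k$ with $k\cdot k\ne0$, and put $b=a+k$. This yields
$$M_2\le\sum_b\psi(b)^2\sum_{a:\,(b-a)\cdot(b-a)\ne0}\phi(a)\,\phi(H_{a,b}),\qquad H_{a,b}=a+(b-a)^\perp.$$
For fixed $b$, the hyperplanes in the inner sum are distinct. Indeed, $H_{a,b}$ determines the line through $b$ perpendicular to it, namely $a+F(b-a)$. Since $(b-a)\cdot(b-a)\ne0$, this line meets $H_{a,b}$ only at $a$. Writing $\phi(H_{a,b})=m+(\phi(H_{a,b})-m)$ and using Cauchy--Schwarz and \eqref{eq:var}, we can therefore bound the inner sum by
$$m\|\phi\|_1+\|\phi\|_2\Big(\sum_H\big(\phi(H)-m\big)^2\Big)^{1/2}\le B.$$
Thus $M_2\le B\|\psi\|_2^2$, and Lemma \ref{lem:energy} is proved. \qed

\end{document}
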